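# Note on the Explicit Hamiltonian of General Non-Linear Massive Gravity in Stückelberg Formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We eliminate the redefined shift from the Hamiltonian of non-linear massive gravity for all couplings and in every dimension $D=d+1\ge3$. The Hamiltonian and the primary Stückelberg constraint are read off from one polynomial, whose $d$ unknown coefficients obey $d$ quadratic equations. We prove that the Galois group of this system is the full symmetric group $S_{2^d}$, except for explicitly listed couplings. In four dimensions the problem reduces to an octic, which is solvable by radicals if and only if $\beta_2=0$ or $\beta_1=\beta_3=0$. We then complete the constraint analysis that was left open in arXiv:1209.3612, allowing for a curved target space of any dimension $\mathcal N\ge D$.

## 1. Introduction and Summary

Generic non-linear extensions of the Fierz–Pauli theory [2] propagate the Boulware–Deser ghost [3]. The potentials of de Rham, Gabadadze and Tolley [4] avoid it. Hassan and Rosen proved this in unitary gauge, using a redefined shift $\tilde n^i$ [5, 6]. The minimal model was treated with Stückelberg fields in [7, 8].

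Klusoň [1] studied the general action in the Stückelberg formalism. For the minimal model he solved the equation for $\tilde n^i$ and brought the primary constraint to the self-commuting form $p_Ap^A+4m^4M_p^4g=0$. For general couplings he could not solve this equation, and his analysis stopped there.

The number of degrees of freedom is by now well established. The secondary constraint was computed in tetrad and metric variables [11, 12], and its stability condition was shown to be algebraic in the lapses [10, 13]. For additional Stückelberg fields the primary constraint was found in [15, 16]. However, these works and the general treatment [14] leave the shift, or the equivalent Lorentz boost [9], as an implicit function. As far as we know, it has been eliminated only for the minimal model, for its image under exchange of the two metrics, and for symmetric configurations [13]. Moreover, the non-vanishing of the last Poisson bracket is usually assumed, as it is explicitly in [11].

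In this note we obtain the following results. We always assume that $\beta_1,\dots,\beta_d$ are not all zero.

1. **Elimination of the shift.** For all couplings, the Hamiltonian and the primary constraint are given by (3.3) and (3.6) in terms of a polynomial $W$ that solves the $d$ quadratic equations (3.4). Neither the shift nor a matrix square root appears. If $\beta_1,\dots,\beta_d\le0$, the shift equation has exactly one real solution on the physical branch for every value of the momentum density.

2. **Optimality.** Call the couplings *special* if the non-zero $\beta_n$ with $n\ge1$ all have $n$ of the same parity, or if $\beta_2=\dots=\beta_{d-1}=0$. For special couplings the system reduces to equations of degree lower than $2^d$. For all others its Galois group is $S_{2^d}$, and no such reduction exists.

3. **Constraint algebra.** The primary constraint has a form that commutes with itself strongly, and it generates the secondary constraint (5.5). Their bracket does not vanish identically on the constraint surface, for any couplings and any analytic target metric. Where it is non-zero there are $D(D-3)/2+\mathcal N-1$ degrees of freedom.

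The first two results are the main ones. In $D=4$ they show that the step missing in [1] can be done by radicals for the $\beta_1\beta_3$ model and for the pure $\beta_2$ model, and is impossible by radicals for all remaining non-minimal couplings. In the third result the count for $\mathcal N=D$ is known. What we add is the general Stückelberg form and the proof of non-degeneracy for all couplings and targets.

In section 2 we perform the Legendre transformation. In section 3 we eliminate the shift, and in section 4 we determine the Galois group. Section 5 deals with the stability of the constraints.

## 2. Action, Redefined Shift and Momenta

Let $\phi^A$ be $\mathcal N\ge D$ scalars with an analytic Lorentzian target metric, whose scalar product we denote by a dot. The action is

$$S=\int d^Dx\sqrt{-\hat g}\,\big[M_p^2\,{}^{(D)}R-\mathcal V\big],\qquad \mathcal V=\sum_{n=0}^d b_ne_n(\mathbb S),\qquad (\mathbb S^2)^\mu{}_\nu=\hat g^{\mu\rho}\partial_\rho\phi\cdot\partial_\nu\phi ,\tag{2.1}$$

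where $b_n=-2m^2M_p^2\beta_n$. The case studied in [1] is a flat target with $\mathcal N=D=4$.

We use ADM variables and an orthonormal frame $e^i_a$ of $g_{ij}$, and write

$$\phi_a=e_a^i\partial_i\phi,\qquad \phi_\perp=N^{-1}(\dot\phi-N^i\partial_i\phi),\qquad f_{ac}=\phi_a\cdot\phi_c .$$

From now on $f$ is this $d\times d$ matrix. We take it to be positive, with eigenvalues $\lambda_a^2$.

For a future unit timelike target vector $v$ define

$$u_a=-v\cdot\phi_a,\qquad B=\sqrt{f+uu^T}>0,\qquad z=B^{-1}u .\tag{2.2}$$

Then $\phi_a=u_av+B_{ac}E_c$, with orthonormal vectors $E_c$ orthogonal to $v$. Since $f=B(1-zz^T)B$, we have $|z|<1$. We denote the eigenvalues of $B$ by $\kappa_a$.

Following the idea of [5, 9], we parametrize the velocity by $v$ and a number $\sigma$:

$$\phi_\perp=\sigma v-u_aE_a=\mu v-z_a\phi_a,\qquad \mu=\sigma+u^Tz>0 .\tag{2.3}$$

The components of $(\phi_\perp,\phi_a)$ in the frame $(v,E_a)$ form the matrix

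$$\mathbb S=\begin{pmatrix}\sigma&u^T\\ w&B\end{pmatrix},\qquad w=-u .$$

It is self-adjoint with respect to the Minkowski metric, so it is a square root as required in (2.1). It is in fact the principal root. Indeed,

$$\det(\mathbb S-\tau)=\det(B-\tau)\Big[\mu-\tau+\tau\sum_a\frac{z_a^2\kappa_a}{\kappa_a-\tau}\Big],$$

and for $\mathrm{Re}\,\tau\le0$, $\tau\ne0$, the square bracket divided by $\tau$ has real part at most $|z|^2-1<0$.

Since $v$ is recovered by applying $d\phi\circ\mathbb S^{-1}$ to the unit normal of the slice, (2.3) is a chart on an open set of velocities. We work on this set; see [17] for its geometric meaning.

To compare with [1, 5], put

$$\mathbf n=\frac{v+z_aE_a}{\sqrt{1-|z|^2}},$$

which is a unit vector orthogonal to all $\phi_a$. Then $v=(\mathbf n-\tilde n_a\phi_a)/\sqrt{\tilde x}$, with $\tilde x=1-\tilde n^Tf\tilde n$ and $u=f\tilde n/\sqrt{\tilde x}$. Equation (2.3) is the usual shift redefinition, with $\tilde D\tilde n=z$ and $M\sqrt{\tilde x}=N\mu$.

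It is convenient to encode the couplings in a linear functional of an auxiliary variable $s$,

$$\langle s^{d-n}\rangle=b_n\quad(0\le n\le d),\qquad\langle s^{-1}\rangle=0 .$$

With $\chi(s)=\det(s+B)$ and $A(s)=\mathrm{adj}(s+B)$ we define

$$V=\langle\chi\rangle,\qquad U=\langle\chi/s\rangle,\qquad Y=\langle A\rangle=\frac{\partial V}{\partial B},\qquad Z=\langle A/s\rangle=\frac{\partial U}{\partial B}.$$

Thus $V=\sum b_ne_n(B)$ and $U=\sum b_ne_{n-1}(B)$. The identity $A(s)(s+B)=\chi(s)$ gives $Y+ZB=U$. Expanding $\det(s+\mathbb S)$ we find, for arbitrary entries,

$$\mathcal V=V+\sigma U-u^TZw .\tag{2.4}$$

Because $\partial\mathcal V/\partial\mathbb S$ commutes with $\mathbb S$, we have $\delta\mathcal V=\frac12\mathrm{tr}\big[(\partial\mathcal V/\partial\mathbb S)\,\mathbb S^{-1}\delta(\mathbb S^2)\big]$. Hence first derivatives with respect to $\phi_\perp$ and $\phi_a$ can be computed by varying the entries of $\mathbb S$ independently, with the frame held fixed. This gives the momenta and the Hamiltonian density of the scalars:

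$$p=\sqrt g\,\big(Uv+(Zu)_aE_a\big),\qquad p\cdot\phi_\perp+\sqrt g\,\mathcal V=\sqrt g\,V .\tag{2.5}$$

The momentum does not depend on $\sigma$, so there is a primary constraint. Its tangential components give

$$r=Y(B)\,u,\qquad r_a\equiv-\frac{p\cdot\phi_a}{\sqrt g}.\tag{2.6}$$

On the diffeomorphism constraint $\sqrt g\,r_i=-2\nabla_j\pi^j{}_i$. Thus (2.6) is the shift equation, denoted $\mathcal C_i\approx0$ in [1]. The same equation occurs in unitary gauge and in bimetric gravity.

Let us determine when (2.5) can be inverted. Write $\delta v=\xi_aE_a+\zeta$, with $\zeta$ orthogonal to $v$ and $E_a$. Then

$$\delta u=-B\xi,\qquad \delta U=u^TZB^{-1}\delta u=-\xi^TZu .\tag{2.7}$$

It follows that $v\cdot\delta p=0$, and we write $\delta p=\sqrt g\,\mathcal H\,\delta v$. On the vectors $\zeta$ the operator $\mathcal H$ is multiplication by $U-z^TZu$. On the span of the $E_a$ it equals $B^{-1}(\partial r/\partial u)B$.

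In the eigenbasis of $B$ put $Y_a=\partial V/\partial\kappa_a$ and $V_{ac}=\partial^2V/\partial\kappa_a\partial\kappa_c$. Then, for $a\ne c$ in the second formula,

$$\delta B_{ac}=\frac{u_a\delta u_c+u_c\delta u_a}{\kappa_a+\kappa_c},\qquad \delta Y_{ac}=-V_{ac}\,\delta B_{ac},\qquad \delta Y_{aa}=\sum_{c\ne a}V_{ac}\,\delta B_{cc}.\tag{2.8}$$

Inserting these in $\delta r=Y\delta u+\delta Y\,u$, we find that $\mathcal H$ is symmetric, with

$$\xi^T\mathcal H\xi=\sum_aY_a\xi_a^2-\sum_{a<c}V_{ac}\frac{(u_a\xi_c-u_c\xi_a)^2}{\kappa_a+\kappa_c}.\tag{2.9}$$

We call a point *regular* if $\mathcal H$ is invertible. This means that the velocity Hessian of the scalars has corank exactly one. At $u=0$ it suffices that $Y_a\ne0$ and $U\ne0$, so generic points are regular.

Suppose now that $b_1,\dots,b_d\ge0$. The Cauchy–Schwarz inequality gives

$$(u_a\xi_c-u_c\xi_a)^2\le(\kappa_a+\kappa_c)(\kappa_az_a^2\xi_c^2+\kappa_cz_c^2\xi_a^2).$$

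Together with $\kappa_cV_{ac}\le Y_a$ this yields $\xi^T\mathcal H\xi\ge(1-|z|^2)\,\xi^TY\xi>0$ for $\xi\ne0$. Similarly $U-z^TZu\ge(1-|z|^2)U>0$. Hence every point is regular.

Further, $\kappa_a\ge\min_c\lambda_c$, so at fixed $f$ the matrix $Y$ has a positive lower bound. The map $u\mapsto r$ is therefore a proper local diffeomorphism of $\mathbb R^d$, and hence a global one. For these couplings the Hamiltonian is a single-valued analytic function of $r\in\mathbb R^d$.

## 3. Elimination of the Shift for General Couplings

We want to express $V$ and the primary constraint through $f$ and $r$. Introduce the known polynomials

$$P(x)=\det(f-x),\qquad Q(x)=r^T\mathrm{adj}(f-x)\,r,$$

and the unknown polynomial

$$W(t)=\Big\langle\frac{\det\mathcal G(t,s)-P(t^2)}{s-t}\Big\rangle,\tag{3.1}$$

where

$$\mathcal G(t,s)=f-ts+(s-t)B=(B-t)(B+s)-uu^T .\tag{3.2}$$

The numerator in (3.1) vanishes at $s=t$, so $W$ is indeed a polynomial.

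At large $t$ we have $\det\mathcal G/P(t^2)=\chi(s)t^{-d}+O(t^{-d-1})$. Expanding $1/(t-s)$ we obtain

$$\frac{W(t)}{P(t^2)}=\sum_{n=1}^db_n\,t^{\,n-d-1}+(b_0-V)\,t^{-d-1}+O(t^{-d-2}).\tag{3.3}$$

Thus $W$ has degree at most $2d-1$, its $d$ highest coefficients are known, and the next one gives $V$. We call a polynomial *admissible* if it has these $d$ highest coefficients. Two admissible polynomials differ by a polynomial of degree at most $d-1$.

The remaining coefficients are determined by the identity

$$\boxed{\,W(t)\,W(-t)\equiv Q(t^2)\pmod{P(t^2)}\,}\tag{3.4}$$

To prove it, suppose first that the $\lambda_a^2$ are distinct and that $u$ has non-zero components along all eigenvectors of $f$. Let $e$ be the unit eigenvector for $\lambda_a^2$, let $t=\pm\lambda_a$, and put $\Pi_a=\prod_{c\ne a}(\lambda_c^2-\lambda_a^2)$. Then $\mathrm{adj}(f-t^2)=\Pi_a\,ee^T$, and

$$\chi(t)\chi(-t)=\det(f-t^2+uu^T)=\Pi_a(e^Tu)^2\neq0 .$$

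From $(B^2-t^2)e=(e^Tu)\,u$ we get $(B-t)^{-1}u=(B+t)e/(e^Tu)$. Therefore

$$\det\mathcal G=\chi(-t)\chi(s)\Big[1-\frac{e^T(B+t)(B+s)^{-1}u}{e^Tu}\Big]=(s-t)\,\chi(-t)\,\frac{e^TA(s)u}{e^Tu}.$$

Applying $\langle\cdot\rangle$ and using (2.6) gives $W(t)=\chi(-t)\,e^Tr/e^Tu$. Hence

$$W(t)W(-t)=\Pi_a(e^Tr)^2=Q(t^2)$$

at all $2d$ roots of $P(t^2)$. The remainder in (3.4) is polynomial in $B$ and $u$, and we have shown that it vanishes on an open set. It therefore vanishes for all symmetric $B$ and all $u$, including complex ones.

Both sides of (3.4) are even in $t$, so it consists of $d$ quadratic equations for $d$ unknowns. A solution at infinity would be a non-zero polynomial $q$ of degree at most $d-1$ with $q(t)q(-t)$ divisible by $P(t^2)$, which is impossible. By Bézout's theorem there are exactly $2^d$ solutions, counted with multiplicity.

The physical solution is obtained by continuation from $r=u=0$. There

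$$W(t)=\chi(-t)\,\tilde W(t),\qquad \tilde W(t)=\Big\langle\frac{\chi(s)-\chi(t)}{s-t}\Big\rangle,\qquad \tilde W(-\lambda_a)=Y_a ,$$

so $W$ is the unique admissible polynomial divisible by $\prod_a(\lambda_a-t)$. This solution is simple when $\det Y\ne0$, even if some $\lambda_a$ coincide. Indeed, the linearization of (3.4) modulo $\chi(-t)$ reads $\delta W(t)\,\chi(t)\tilde W(-t)\equiv0$. It forces $\chi(-t)$ to divide $\delta W$, so $\delta W=0$.

We turn to the primary constraint. By (2.5) the part of $p$ orthogonal to the $\phi_a$ is proportional to $\mathbf n$. From (3.1) and $\det f=(\det B)^2(1-|z|^2)$ we find

$$W(0)=\det B\,(U-z^TZu),\qquad -\,p\cdot\mathbf n=\sqrt g\,\frac{U-z^TZu}{\sqrt{1-|z|^2}}=\sqrt g\,\frac{W(0)}{\sqrt{\det f}} .\tag{3.5}$$

Let $\mathcal M$ be the projector orthogonal to the $\phi_a$. Squaring (3.5), we obtain the constraint of [1] with the shift eliminated:

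$$\boxed{\,p\cdot\mathcal Mp+\frac{g\,W(0)^2}{\det f}\approx0\,}\tag{3.6}$$

In the minimal model $r=b_1u$ and $W(0)=b_1\det B$, and (3.6) becomes $p\cdot p+b_1^2g\approx0$, in agreement with [1].

The shift itself follows by differentiation. The relation $v\cdot\delta p=0$ at fixed $\phi_a$ and $\mathbf n$ gives

$$\tilde n_a=\frac{1}{\sqrt{\det f}}\frac{\partial W(0)}{\partial r_a}.\tag{3.7}$$

Let us write out the four-dimensional case. Put $x_a=\lambda_a^2$ and $f_k=e_k(f)$. By (3.3),

$$-W=b_3t^5+b_2t^4+(b_1-b_3f_1)t^3+(b_0-V-b_2f_1)t^2+(y+b_3f_2)\,t-W(0),$$

which defines $y$. Let $h_a$ be the even part of $W$ at $t=\lambda_a$, and let $r_a$ be the components of $r$ in the eigenbasis of $f$. For distinct $x_a$, equation (3.4) says

$$h_a^2=x_a\Big(y+b_1x_a+\frac{b_3f_3}{x_a}\Big)^2+\Pi_ar_a^2 .\tag{3.8}$$

The even part is quadratic in $t^2$, and Lagrange interpolation gives

$$\sum_a\frac{h_a}{\Pi_a}=-b_2,\qquad V=b_0+\sum_a\frac{x_ah_a}{\Pi_a},\qquad W(0)=f_3\sum_a\frac{h_a}{x_a\Pi_a}.\tag{3.9}$$

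The whole problem is thus the first equation in (3.9), for the single unknown $y$. Multiplying it over the eight choices of signs of the $h_a$ produces an octic. The other two equations give the Hamiltonian and the primary constraint.

## 4. Couplings with Closed Form Hamiltonian

We now ask when (3.4) can be simplified further. We regard $\lambda_a$ and $r_a$ as known and work over the field $\mathbb K=\mathbb C(\lambda_a,r_a)$. The special couplings are of two kinds:

- **(a)** among $b_1,\dots,b_d$, all those with even index vanish, or all those with odd index vanish;
- **(b)** $b_2=\dots=b_{d-1}=0$.

In case (a), one of the maps $W(t)\mapsto\pm W(-t)$ is a non-trivial involution of the admissible polynomials that preserves (3.4). The system is then solved by an equation of degree $2^{d-1}$ followed by a square root. For $D=4$ the first equation is a quartic.

In case (b) we may assume $b_1b_d\ne0$, since otherwise (a) applies. Put $\Theta(t)=tW(t)-b_dP(t^2)$. By (3.3),

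$$\Theta=(-1)^d\big[b_1t^{d+1}+(b_0-V)t^d+\dots\big],\qquad \Theta(0)=-b_d\det f,\qquad\Theta'(0)=W(0).$$

By (3.4), $\Theta(t)\Theta(-t)+xQ(x)$ is a multiple of $P(x)$, where $x=t^2$. The quotient is linear in $x$ and is fixed by the highest and lowest coefficients. Hence the squares of the roots $\tau_0,\dots,\tau_d$ of $\Theta$ are the solutions of

$$(b_d^2\det f-b_1^2x)\,P(x)=x\,Q(x),\tag{4.1}$$

and

$$V=b_0+b_1\sum_k\tau_k,\qquad W(0)=b_d\det f\sum_k\tau_k^{-1}.\tag{4.2}$$

The signs are fixed by continuation from $r=0$, where $\tau_a=\lambda_a$ and $\tau_0=b_d\sqrt{\det f}/b_1$. This solution is analogous to the spectral factorization used by Moser and Veselov for the discrete rigid body [18]. It covers all models in $D=3$ and the $\beta_1\beta_3$ model in $D=4$.

For the rest of this section the couplings are not special, so that $d\ge3$. We fix generic $\lambda_a$ and write (3.4) as

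$$W(\lambda_a)W(-\lambda_a)=\rho_a,\qquad\rho_a=\Pi_ar_a^2 .$$

The Galois group equals the monodromy group of the solutions. As is customary in enumerative geometry [19], we show that it is doubly transitive and contains a transposition.

**Double transitivity.** Consider ordered pairs of distinct solutions $\bar W\pm q$, over the set of those $\rho$ that have $2^d$ distinct solutions. These pairs form a smooth variety of pure dimension $d$, and we must show that it is irreducible. Here $\bar W$ is admissible, $q\ne0$ has degree at most $d-1$, and

$$\bar W(t)\,q(-t)+\bar W(-t)\,q(t)\equiv0\pmod{P(t^2)} .\tag{4.3}$$

For fixed $q$ this is a square linear system for $\bar W$.

Write $q=t^i\gamma(t^2)\tilde q(t)$, where $\gamma$ is monic of degree $k$, $\gamma(0)\ne0$, and $\tilde q(t)$ is coprime to $\tilde q(-t)$. Let $\deg q=d-1-j$, so that $\tilde q$ has degree

$$\ell=d-1-i-j-2k .$$

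The polynomials $q$ with given $(i,j,k)$ form an irreducible stratum of dimension $d-i-j-k$.

The homogeneous system associated with (4.3) is $\delta W(t)q(-t)+\delta W(-t)q(t)=0$. It holds exactly, because its degree is below $2d$. Its solutions are $\delta W=\tilde q\,\eta$, where $\eta$ has degree at most $i+j+2k$ and parity opposite to that of $i$. They form a space of dimension

$$k+\lceil i/2\rceil+\lceil j/2\rceil\le i+j+k .$$

Over the stratum $i=j=k=0$ the solution $\bar W$ therefore exists and is unique, which gives one irreducible component. Any other stratum can contribute a component of dimension $d$ only if (4.3) is solvable for generic $q$ in that stratum. We show that this does not happen.

For generic $q$ the factor $t^i\gamma(t^2)$ is coprime to $P(t^2)$. Then (4.3) requires

$$\frac{(-1)^i\,\bar W(t)\,\tilde q(-t)+\bar W(-t)\,\tilde q(t)}{P(t^2)}$$

to be a polynomial. Write $\bar W/P=\sum_{\nu\ge1}c_\nu t^{-\nu}$, where $c_\nu=b_{d+1-\nu}$ for $\nu\le d$, and $\tilde q=\sum\tilde q_lt^l$. The vanishing of the coefficients of $t^{-\nu}$ gives

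$$\sum_{l=0}^{\ell}(-1)^l\,\tilde q_l\,c_{l+\nu}=0,\qquad 1\le\nu\le d-\ell,\quad\nu\equiv i\pmod 2 .$$

These conditions involve only $\tilde q$ and the couplings. They hold for generic $\tilde q$ only if all the $c_{l+\nu}$ in them vanish. On the strata in question $d-\ell\ge2$, and there are two possibilities:

- If $\ell=0$, all $c_\nu$ of one parity with $\nu\le d$ vanish. This is case (a).
- If $\ell\ge1$, the indices $l+\nu$ cover $2,\dots,d-1$. This is case (b).

Both are excluded, so the group is doubly transitive.

**A transposition.** Take $r=(r_1,0,\dots,0)$. For signs $\epsilon=(\epsilon_2,\dots,\epsilon_d)$ put

$$Y_\epsilon=\sum_nb_ne_{n-1}(\epsilon_2\lambda_2,\dots,\epsilon_d\lambda_d),\qquad V_\epsilon=\sum_nb_ne_n(\epsilon_2\lambda_2,\dots,\epsilon_d\lambda_d).$$

The $Y_\epsilon^2$ are non-zero and pairwise distinct as polynomials in the $\lambda_a$. To see this, it suffices to compare $Y_\epsilon$ with $Y_+$, which has all signs positive.

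- If all signs in $\epsilon$ are negative, then $Y_\epsilon\ne\pm Y_+$, because couplings of both parities occur.
- If the signs are mixed, choose $b_n\ne0$ with $2\le n\le d-1$. Some monomials of $e_{n-1}$ change sign and others do not, so again $Y_\epsilon\ne\pm Y_+$.

Now take

$$u=(r_1/Y_\epsilon,0,\dots,0),\qquad B=\mathrm{diag}\big(\pm\sqrt{\lambda_1^2+u_1^2},\ \epsilon_2\lambda_2,\dots,\epsilon_d\lambda_d\big).$$

These satisfy $B^2-uu^T=f$ and (2.6). They give solutions of (3.4) with

$$V=V_\epsilon\pm\sqrt{\lambda_1^2Y_\epsilon^2+r_1^2}.\tag{4.4}$$

For generic $r_1$ these are $2^d$ distinct values, so all solutions are accounted for.

At $r_1^2=-\lambda_1^2Y_+^2$ the values are $V_\epsilon\pm\lambda_1\sqrt{Y_\epsilon^2-Y_+^2}$. The quantities $V_\epsilon$ and $Y_\epsilon$ do not depend on $\lambda_1$. Hence, for generic $\lambda_1$, only the two values with $\epsilon=+$ coincide. A small loop in $r_1$ around this point exchanges these two solutions and fixes the others.

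It follows that the group over $\mathbb C(\rho)$ is $S_{2^d}$. The extension $\mathbb C(r)/\mathbb C(\rho)$ is Galois, so the group over $\mathbb C(r)$ is a normal subgroup. It contains the transposition just found, and so it is again $S_{2^d}$. The group over $\mathbb K$ contains this one, and is therefore $S_{2^d}$ as well.

**Consequences.** By (4.4), $V$ has degree $2^d$ over $\mathbb K$. The same holds for $W(0)^2$. Indeed, at $r=0$ it takes the values $\det f\;U(\pm\lambda_1,\dots,\pm\lambda_d)^2$, which are not all equal by the monomial argument above. Thus $W(0)^2\notin\mathbb K$, and since $S_{2^d}$ is primitive there are no intermediate fields.

Consider any tower of fields over $\mathbb K$ built by adjoining radicals and roots of equations of degree less than $2^d$. The composition factors of its Galois closure are cyclic or have order at most $(2^d-1)!$. The simple group $A_{2^d}$ is not among them, so the tower contains neither $V$ nor $W(0)^2$. It does not contain all the $\tilde n_a$ either, since they determine $V$ through (2.2) by equations of degree at most $d$. Such towers include all formulas built from radicals and square roots of $D\times D$ matrices.

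In summary, the shift equation reduces to equations of degree below $2^d$ exactly for special couplings. For $d=3$, case (b) is contained in case (a). **Hence in four dimensions the shift and the Hamiltonian are expressible by radicals if and only if $\beta_2=0$ or $\beta_1=\beta_3=0$.**

## 5. Stability of the Constraints

We return to arbitrary couplings and work near a regular point. By (2.7), the first equation in (2.5) says that $p\cdot v+\sqrt g\,U$ vanishes and is stationary with respect to the unit vector $v$. Its Hessian with respect to $v$ is $-\sqrt g\,\mathcal H$. Stationarity alone therefore defines $v$ in a full neighbourhood in phase space, and the primary constraint can be written as

$$\Sigma=\underset{v\cdot v=-1}{\mathrm{ext}}\big(p\cdot v+\sqrt g\,U\big)\approx0 .\tag{5.1}$$

The surface $\Sigma=0$ is the physical sheet of (3.6).

Treating $N$ and $N^i$ as multipliers, the total Hamiltonian is $H_T=\int d^dx\,(N\mathcal C+N^i\mathcal D_i+\omega\Sigma)$, where

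$$\mathcal C=\frac{\pi^{ij}\pi_{ij}-\pi^2/(d-1)}{M_p^2\sqrt g}-M_p^2\sqrt g\,R+\sqrt g\,V,\qquad \mathcal D_i=-2\nabla_j\pi^j{}_i+p\cdot\partial_i\phi .$$

The $\mathcal D_i$ generate spatial diffeomorphisms, so they commute weakly with all constraints. Below, $\nabla$ includes the Levi-Civita connection of the target, and variations of $\phi$ are accompanied by parallel transport. Since this connection is torsion free, the Poisson bracket keeps its canonical form.

By stationarity, we can differentiate (5.1) at fixed $v$:

$$\frac{\partial\Sigma}{\partial p}=v,\qquad\frac{\partial\Sigma}{\partial\phi_a}=\sqrt g\,Z_{ac}E_c,\qquad\frac{\partial\Sigma}{\partial g_{ij}}=\frac12\sqrt g\,Y^{ij}.\tag{5.2}$$

For the smeared constraints this gives, as an exact identity,

$$\{\Sigma[\alpha],\Sigma[\alpha']\}=\int\sqrt g\,(\alpha\nabla_a\alpha'-\alpha'\nabla_a\alpha)\,Z_{ac}\,E_c\cdot v=0 .\tag{5.3}$$

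This is the form of the primary constraint that was sought in [1].

Next we need the derivatives of $H=\sqrt g\,V$ on $\Sigma=0$. For variations of $p$ and $\phi_a$ tangent to this surface, the Legendre transformation gives $\delta H=\phi_\perp\cdot\delta p+\sqrt g\,\delta\mathcal V|_{\phi_\perp}$. The right-hand side is affine in $\sigma$, so we may set $\sigma=0$. The formula then also holds for the transverse variation $\delta p\propto v$, for which both sides vanish. Using (2.4) we get

$$\frac{\partial H}{\partial p}=-u_aE_a,\qquad\frac{\partial H}{\partial\phi_a}=\sqrt g\,\big(T_{ac}E_c-(Zu)_av\big),\qquad T=Y+\frac{\partial(u^TZu)}{\partial B},\tag{5.4}$$

where the last derivative is taken at fixed $u$.

The quantity $u^TA(s)u$ is a bordered determinant, invariant under $B\to B+\xi u^T$. Hence $Tu=Yu=r$, and $(\partial H/\partial p)\cdot(\partial H/\partial\phi_a)=p\cdot\phi_a$. On $\Sigma=0$ we therefore recover the bracket of general relativity,

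$$\{\mathcal C[N],\mathcal C[N']\}=\int g^{ij}(N\partial_iN'-N'\partial_iN)\,\mathcal D_j .$$

In $\{\Sigma[\alpha],\mathcal C[N]\}$, the terms with derivatives of $\alpha$ and $N$ combine into the total divergence $\sqrt g\,\nabla_a(\alpha N(Zu)_a)$. On $\Sigma=0$ the bracket then equals $\int\sqrt g\,\alpha N\Psi$, where

$$\Psi=Y_{ac}K_{ac}+u_cE_c\cdot\nabla_a(Z_{ab}E_b)-T_{ac}\,E_c\cdot\nabla_av ,\qquad K_{ij}=\frac{\pi_{ij}-g_{ij}\,\pi/(d-1)}{M_p^2\sqrt g}.\tag{5.5}$$

Since $N\neq0$, preservation of $\Sigma$ gives the secondary constraint $\Psi\approx0$. The constraint $\mathcal C$ is then preserved too.

The bracket of $\Psi$ with $\Sigma$ contains no derivatives of the delta function. This follows by a version of the Jacobi identity argument of [10, 13]. By (5.3) the flows $\delta_\alpha=\{\,\cdot\,,\Sigma[\alpha]\}$ commute and are tangent to $\Sigma=0$, and they leave $g_{ij}$ fixed. Applying two of them to $\mathcal C[N]$, with $N$ arbitrary, gives $\alpha\,\delta_{\alpha'}\Psi=\alpha'\delta_\alpha\Psi$ pointwise. Taking $\alpha'=1$ locally, we get

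$$\{\Psi(x),\Sigma(y)\}\approx\Delta(x)\,\delta(x-y),\qquad\Delta=\delta_1\Psi .\tag{5.6}$$

Where $\Delta\ne0$, preservation of $\Psi$ fixes $\omega=-\Delta^{-1}\{\Psi,\mathcal C[N]\}$, and the algorithm ends.

It remains to show that $\Delta$ does not vanish identically on the constraint surface. The flow is

$$\delta_1\phi=v,\qquad\delta_1p=\sqrt g\,\nabla_a(Z_{ac}E_c),\qquad\delta_1g_{ij}=0,\qquad\delta_1\pi^{ij}=-\tfrac12\sqrt g\,Y^{ij}.$$

Consequently

$$\Delta=(\delta_1Y)_{ac}K_{ac}+\hat\Delta ,\tag{5.7}$$

where $\delta_1Y$ and $\hat\Delta$ do not depend on $\pi^{ij}$ and contain at most second derivatives of $g_{ij}$.

We first construct local solutions of all constraints. Choose analytic $\phi(x)$ and $v(x)$, and put $g_{ij}=e^{2\psi}\delta_{ij}$. Require that at the origin $\psi=u=0$, that $B$ is diagonal, and that $Y_a$ and $U$ are non-zero. Defining $p$ by (2.5) solves $\Sigma=0$.

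The coefficient of $\pi^{jj}$ in $\Psi$ is proportional to $Y_j-\mathrm{tr}\,Y/(d-1)$. It is non-zero for some $j$, because $Y\ne0$. We solve $\Psi=0$ for this component, which then depends on at most first derivatives of $\psi$.

Pick $l\ne j$. The equation $\mathcal C=0$ can be solved for $\partial_l^2\psi$, and the equations $\mathcal D_i=0$ for $\partial_l\pi^{li}$. The resulting system has Cauchy–Kovalevskaya form. We take $\psi=\partial_l\psi=0$ and constant $\pi^{li}$ on $x^l=0$, and keep the remaining free components of $\pi^{ij}$ constant. This gives a local analytic solution for every value of $\pi^{ij}(0)$ compatible with $\Psi(0)=0$.

There are now two cases.

*Some $b_n$ with $n\ge2$ is non-zero.* We can choose $B(0)$ so that in addition $V_{12}\ne0$. At the origin $\delta_1(B^2)_{12}=\phi_1\cdot\nabla_2v+\phi_2\cdot\nabla_1v$. By (2.8), a suitable choice of $\nabla v$ makes $(\delta_1Y)_{12}\ne0$.

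Take two solutions whose data differ only in the sign of $K_{12}(0)\ne0$. Both satisfy $\Psi(0)=0$, since $Y_{12}=0$. They have the same $\psi$ up to second derivatives at the origin, since $\mathcal C$ is even in $\pi^{12}$ there. By (5.7) their values of $\Delta$ differ by $4(\delta_1Y)_{12}K_{12}\ne0$. At least one of them has $\Delta\ne0$.

*Only $b_1$ is non-zero.* Then $Z=0$, $\delta_1v=\delta_1u=0$, and $\Psi=b_1(K_{aa}-E_a\cdot\nabla_av)$. At the origin choose $B=1$ and $\nabla_av=k_{ac}E_c$, with $k$ antisymmetric. Then $\delta_1B=0$ and $\delta_1E_a=k_{ac}E_c$. Moreover, $\delta_1\nabla_av$ is a target curvature term and $\delta_1K_{aa}$ is a constant. Hence $\Delta=-b_1k_{ac}k_{ac}$ plus terms independent of $k$, and this is non-zero for suitable $k$.

Thus no choice of couplings or target metric makes the pair $(\Sigma,\Psi)$ degenerate everywhere. In particular, $\Sigma$ cannot be the source of an extra gauge symmetry of the full theory, in line with the obstructions to partially massless gravity found in [20].

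Two remarks limit the scope of this statement. First, we make no claim about the loci $\det\mathcal H=0$ and $\Delta=0$, or about the sign of the energy. Second, the multiplier is $\omega=N\sigma$, and the data belong to the principal square root when $\mu>0$. This inequality does not affect the count, and we have not imposed it on the data constructed above. It does hold near a Minkowski vacuum with $\mathcal N=D$. There $\mu=1$, $Y=Y_0\mathbb 1$ with $Y_0$ proportional to the squared Fierz–Pauli mass, and

$$\Delta=\frac{d\,Y_0^2}{2(d-1)M_p^2}.$$

In summary, on the non-empty open set where $\mathcal H$ is invertible and $\Delta\ne0$, we have $d+1$ first class constraints and the second class pair $(\Sigma,\Psi)$. The first class constraints are $\mathcal D_i$ and $\mathcal C$, the latter corrected by the multiple of $\Sigma$ found above. The physical phase space has

$$d(d+1)+2\mathcal N-2(d+1)-2=D(D-3)+2(\mathcal N-1)$$

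dimensions per point. For $\mathcal N=D=4$ this is ten, corresponding to the five polarizations of a massive graviton.
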